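# Domination in claw-free graphs without the structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Mnich, van Leeuwen and Woeginger proved that Dominating Set on claw-free graphs can be solved in time $9^k\cdot O(n^5)$ and has a kernel with $O(k^3)$ vertices. They also solved Connected Dominating Set on these graphs in time $36^k n^{O(1)}$. Their proofs rest on the Chudnovsky–Seymour structure theorem. We give short, self-contained proofs of all three results, and lower the bases $9$ and $36$ to $8$ and $24$. All the structure we need comes from four elementary lemmas about an arbitrary maximal independent set.

## 1. Introduction

A graph is *claw-free* if no vertex has three pairwise nonadjacent neighbours. Let $\gamma(G)$ be the least size of a dominating set of $G$. Throughout, $G$ is a claw-free graph on $n$ vertices and $1\le k\le n$.

### Previous results

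Hermelin, Mnich, van Leeuwen and Woeginger [9] proved the following.

- Whether $\gamma(G)\le k$ can be decided in time $9^k\cdot O(n^5)$, and also in time $8.9404^k n^{O(1)}$.
- A kernel with $O(k^3)$ vertices can be computed in time $O(n^5)$.
- Connected Dominating Set can be solved in time $36^k n^{O(1)}$.

They start from the Chudnovsky–Seymour classification of claw-free graphs [5], make it algorithmic, and treat its basic classes one by one.

Independently, Cygan, Philip, Pilipczuk, Pilipczuk and Wojtaszczyk [6] proved fixed-parameter tractability without the classification. Their algorithm has many branching and pruning stages, takes time $2^{O(k^2)}n^{O(1)}$, and gives no polynomial kernel. It is remarked in [9], with credit to Stauffer, that the decomposition in [7] might also give fixed-parameter tractability, and that it is unclear whether a kernel would follow. I know of no later simplification or improvement. The recent overview in [4] still refers to [9] for claw-free graphs.

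### Results

**Theorem A.** In time $O(8^k n^5)$ one can find a minimum dominating set of $G$ or correctly report that $\gamma(G)>k$.

**Theorem B.** In time $O(n^5)$ one can compute a claw-free graph $G'$ with $O(k^3)$ vertices and an integer $k'\le k$ such that $\gamma(G)\le k$ if and only if $\gamma(G')\le k'$.

**Theorem C.** In time $24^k n^{O(1)}$ one can decide whether $G$ has a connected dominating set of size at most $k$.

All three algorithms are deterministic. The main contribution is the proof. It uses no structure theorem, no recognition algorithms, and no algorithms for matching, maximum independent set, edge domination or circular-arc graphs.

We bypass the algorithmic classification of [9] rather than reprove it, and we do not revisit the hardness results of [9], whose proofs are already short. The constants in Theorem B come from a finiteness argument and are not estimated. The algorithm does not need to know them.

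### Method and credit

We split $G$ into *pieces* that interact only through cliques, called *ports*. Each piece meets at most four ports, so a table of constant size describes its role in domination. Dynamic programming over sets of ports gives Theorem A. Replacing each piece by a small equivalent one gives Theorem B.

Several ideas are borrowed, although everything we use is proved here.

- Wings, and the two-class split in Lemma 3, go back to Minty's algorithm for independent sets [10]. Lemma 1 is known; see [11, Section 3].
- Classifying vertices by their neighbours in an independent set was applied to domination in [6].
- Tables of boundary conditions appear in [9]. Our marking rule is in the style of the kernels in [8, 9].
- We use the exchange argument of Allan and Laskar [1], iterative compression [12], replacement by finite integer index [3], and the determinant method of [2].

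We use claw-freeness through three immediate facts.

- **(F1)** If $xa$ is an edge, then $N(x)\setminus N[a]$ is a clique.
- **(F2)** If $x$ is adjacent to two nonadjacent vertices $a,b$, then $N[x]\subseteq N[a]\cup N[b]$.
- **(F3)** A closed neighbourhood contains at most two vertices of an independent set. Hence every independent set has size at most $2\gamma(G)$.

We write $(x;p,q,r)$ for a claw with centre $x$.

## 2. The decomposition

Fix any maximal independent set $I$ of $G$. All constructions in this section can be carried out directly in time $O(n^3)$.

### 2.1 Cells

A vertex outside $I$ has one or two neighbours in $I$. If it has two, it is *bound* to them. If it has one, it is *free*, and that neighbour is its *colour*.

A *cross edge* joins two free vertices of different colours. A *cluster* is a component of the graph formed by the free vertices and the cross edges. A *hub* is a cluster with at least three colours.

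**Lemma 1.** Every hub is a clique.

*Proof.* By (F1), the cross neighbours of any free vertex form a clique. Some vertex of a hub $Q$ has cross neighbours of two colours, since otherwise, by connectivity, all cross edges of $Q$ would carry the same pair of colours. So $Q$ contains a triangle with three colours. Extend it to a maximal clique $K$ of $G[Q]$.

If $K\ne Q$, there is a cross edge $xy$ with $x\in K$ and $y\in Q\setminus K$. Then $y$ is adjacent to all vertices of $K$ whose colour differs from that of $x$. One of them, $z$, differs in colour from both $x$ and $y$. The cross neighbours of $z$ include $y$ and all vertices of $K$ with the colour of $x$. So $y$ is adjacent to all of $K$, a contradiction. ∎

The *nodes* are the vertices of $I$ and the hubs. Put $N_a=N[a]$ for $a\in I$, and $N_Q=Q$ for a hub $Q$. Partition $V(G)$ into the following *cells*, discarding empty ones.

- The *core* $U_a$, for $a\in I$, consists of $a$ and the one-vertex clusters of colour $a$.
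- The *wing* $W_{ab}$, for distinct $a,b\in I$, consists of the vertices bound to $a,b$ and the clusters with colour set $\{a,b\}$.
- The *wing* $W_{aQ}$, for $a\in I$ and a hub $Q$, consists of the vertices of $Q$ with colour $a$.

We say that $U_a$ is *at* $a$, and that $W_{st}$ is at $s$ and at $t$. Let $\Gamma$ be the graph on the nodes with an edge $st$ for each wing $W_{st}$. The neighbours of a hub in $\Gamma$ are its colours.

Cells have two basic properties.

- **(P1)** A cell meets $N_t$ if and only if it is at $t$.
- **(P2)** Every edge between different cells lies inside some $N_t$. Consequently $N[U_a]\subseteq N_a$ and $N[W_{st}]\subseteq N_s\cup N_t$.

Property (P1) is immediate from the definitions. For (P2), an edge with an end in $I$, or with two free ends of the same colour, lies in some $N[a]$. So does an edge with a bound end, by (F2). Any other edge lies in a cluster, and a cluster meeting two cells is a hub.

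### 2.2 Ports

Call $a\in I$ *exceptional* if, for some $b,c\in I$, its neighbours in $\Gamma$ are exactly $b$, $c$, and one or more hubs with colour set $\{a,b,c\}$.

**Lemma 2.** Suppose $a\in I$ is not exceptional and $x\in N(a)$ lies in a wing $W$. Then the neighbours of $x$ in $N[a]\setminus W$ form a clique.

*Proof.* Suppose two of them, $y$ and $z$, are nonadjacent. Then $y,z\ne a$. By (F2), every neighbour of $x$ outside $N[a]$ is adjacent to $y$ or $z$.

If $x$ were bound to $a,b$, then $b$ would be adjacent to $y$ or $z$, putting that vertex in $W_{ab}=W$. So $x$ is free, and its cluster $Q$ has at least two colours.

Let $p$ be any cross neighbour of $x$. Let $b$ be its colour, and say $p$ is adjacent to $y$. If $y$ were free, it would lie in $Q$ and hence in $W$. So $y$ is bound, and (F2) gives $y\in W_{ab}$. Thus $W\ne W_{ab}$, so $Q$ is a hub.

As $Q$ is a clique, this argument applies to each of its colours other than $a$. Hence $Q$ has exactly three colours $a,b,c$, with $y\in W_{ab}$ and $z\in W_{ac}$.

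Since $a$ is not exceptional, it has a neighbour $t$ in $\Gamma$ that is either a vertex $d\in I\setminus\{a,b,c\}$ or a hub with such a colour $d$. Take $u\in W_{at}\cap N(a)$. It has a neighbour $u'$ that is either $d$ or a free vertex of colour $d$. By (P2), $u'$ is adjacent to neither $y$ nor $z$. Neither $(a;u,y,z)$ nor $(u;u',y,z)$ is a claw, so $u$ is adjacent to exactly one of $y,z$. By symmetry, say it is adjacent to $y$.

Let $p\in Q$ have colour $b$. By (P2), none of $ub$, $up$, $pz$ is an edge. If $ux$ is not an edge, then $(y;b,x,u)$ is a claw. If $ux$ is an edge, then $(x;p,z,u)$ is a claw. ∎

A *junction* is either a non-exceptional vertex of $I$ with degree at least three in $\Gamma$, or a hub with no exceptional colour.

**Lemma 3.** Let $a\in I$ be a junction. There are one or two cliques containing $a$, called the *ports at $a$*, and a wing at $a$, called its *home*, with the following properties.

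1. Every edge inside $N[a]$ between different cells lies in a port at $a$, or joins $U_a$ to the home.
2. If there are two ports, their union is $N[a]$.

*Proof.* Let $X=N[a]\setminus U_a$. By (P1), $X$ meets at least three wings. For $x,y\in X$ in different wings, put $\delta(x,y)=0$ if they are adjacent and $\delta(x,y)=1$ otherwise.

Three vertices of $X$ in distinct wings span at least one edge, by claw-freeness at $a$. They do not span exactly two, by Lemma 2. So, modulo $2$,
$$\delta(x,y)+\delta(y,z)+\delta(x,z)=0. \tag{1}$$

Fix $r_1,r_2,r_3\in X$ in distinct wings. By (1) there are $s_1,s_2,s_3\in\mathbb Z_2$ with $\delta(r_i,r_j)=s_i+s_j$ for $i\ne j$. For $x\in X$, put $\sigma(x)=\delta(x,r_i)+s_i$, using any $r_i$ outside the wing of $x$. By (1), the choice of $i$ does not matter. For $x,y$ in different wings, some $r_i$ lies outside both wings, so (1) gives $\delta(x,y)=\sigma(x)+\sigma(y)$.

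Thus $\sigma$ splits $X$ into two classes, one possibly empty, such that vertices in different wings are adjacent exactly when they are in the same class.

Call a class *mixed* if it meets at least two wings. At least one class is mixed. For each mixed class $A$, define a port
$$K=A\cup\{u\in U_a: u\text{ has a neighbour in }A\}.$$
Lemma 2 shows that $K$ is a clique:

- Two vertices of $A$ in the same wing have a common neighbour in $A$ in another wing, so they are adjacent.
- If $u\in U_a$ is adjacent to $x\in A$, then $u$ is adjacent to all vertices of $A$ outside the wing of $x$. Repeating this with one of those vertices shows that $u$ is adjacent to all of $A$.
- Two vertices of $K\cap U_a$ therefore have a common neighbour in $A$, so they are adjacent.

If one class is not mixed, choose as home a wing at $a$ containing it. Otherwise choose any wing at $a$. Property 1 follows.

If both classes are mixed, take one vertex from each, in different wings. They are nonadjacent, so by (F2) they dominate $U_a$. This gives property 2. ∎

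If a hub $Q$ is a junction, its only *port* is $Q$ itself. Ports at different nodes are regarded as distinct.

For intuition, suppose $G$ is a line graph. Then $I$ is a maximal matching of the underlying graph, hubs come from unmatched vertices, and the ports at a matching edge come from its two ends.

### 2.3 Pieces

For each node that is not a junction, merge all cells at that node. For each junction $a\in I$, merge $U_a$ with its home. The resulting sets partition $V(G)$ and are called *pieces*. The *nodes of a piece* are the nodes at which it has cells.

**Lemma 4.** Every edge between different pieces lies in a port. Every piece $P$ is of one of the following two kinds.

- A *chain*. Its wings form a path or a cycle of $\Gamma$, possibly a path without edges. Only the ends of the path, or one node of the cycle, can be junctions. Its non-junction nodes lie in $I\cap P$.
- A *triad*. Its nodes are an exceptional vertex $a\in P$, two vertices $b,c\in I$, and the hubs with colour set $\{a,b,c\}$. Only $b$ and $c$ can be junctions.

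In particular, every piece meets at most four ports.

*Proof.* By (P1) and (P2), an edge between different pieces lies in $N_t$ for some node $t$ common to its two cells. These cells were not merged, so $t$ is a junction. The edge lies in a port, either because $t$ is a hub or by Lemma 3.

Merging a junction's core with its home never merges two wings. So wings are merged only through non-junction nodes.

Suppose $P$ contains no exceptional vertex. Then every hub among its nodes is a junction: a hub $Q$ with an exceptional colour $a$ would bring $W_{aQ}$ and $U_a$ into $P$. Hence each non-junction node of $P$ lies in $I\cap P$ and has degree at most two in $\Gamma$. So $P$ is a chain.

Now suppose $P$ contains an exceptional vertex $a$, with $b,c$ as in the definition. Let $Z$ consist of $a,b,c$ and the hubs with colour set $\{a,b,c\}$. Within $Z$, only $b$ and $c$ can be junctions or have a $\Gamma$-neighbour outside $Z$.

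Suppose $b$ has such a neighbour. It is also adjacent in $\Gamma$ to $a$ and to a hub with colour set $\{a,b,c\}$. So it has degree at least three and is not exceptional, which makes it a junction. The same holds for $c$. Thus the merging that starts at $U_a$ never leaves $Z$, and $P$ is a triad. ∎

**Adding twins.** Suppose $a\in I$ has two ports and is a node of a piece $P$ that does not contain $a$. Add a twin of $a$, that is, a new vertex with the same closed neighbourhood. Put it in $P$, in the cell $U_a$, and in both ports at $a$. Do this for all such pairs $(a,P)$.

This adds at most $2n$ vertices and preserves claw-freeness. It does not change the least size of a dominating set or of a connected dominating set, since a twin can always be replaced by $a$. Properties (P1) and (P2) persist. So does Lemma 4, because by Lemma 3(2) every edge at a twin lies in a port. From now on, a decomposed graph includes these twins.

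### 2.4 Blocks

Let each junction $a\in I$ *own* its ports. Let every other vertex of $I$ own one junction hub adjacent to it in $\Gamma$, if there is one. Every unowned port is then a hub.

A piece meets at most one unowned port. Otherwise it would be a chain whose path joins two unowned hubs. Hubs are nonadjacent in $\Gamma$, so the node next to the first hub is an inner node of the path. That node owns one of the two hubs, a contradiction.

The pieces meeting a given unowned port together form a *block*. Every remaining piece is a block by itself. Thus every edge between different blocks lies in an owned port.

Call a set $H_0$ of owned ports *admissible* if it contains at least one port at each junction that has two. By Lemma 3(2), the owned ports met by any dominating set form an admissible set. Each vertex of $I$ owns either such a pair or at most one port. Hence, for $x\ge1$,
$$\sum_{H_0\text{ admissible}}x^{|H_0|}\le (2x+x^2)^{|I|}. \tag{2}$$

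## 3. Tables

Let $P$ be a piece, $R$ a set of ports, and $S$ a set of ports that meet $P$. Define $f_P(R,S)$ to be the least size of a set $D\subseteq P$ that

- meets every port in $S$, and
- dominates every vertex of $P$ that lies in no port of $R$.

Ports disjoint from $P$ are irrelevant, so the *table* $f_P$ has at most $2^8$ entries. Write $\gamma(P)=f_P(\emptyset,\emptyset)$. One vertex suffices to meet or dominate a port, so
$$|f_P(R,S)-\gamma(P)|\le4. \tag{3}$$

**Lemma 5.** Consider any graph partitioned into pieces, with a family of cliques (ports) covering all edges between different pieces. Its domination number is
$$\min\ \sum_P f_P(H,S_P),$$
where each $S_P$ ranges over the sets of ports meeting $P$, and $H=\bigcup_P S_P$.

*Proof.* Given a dominating set $D$, let $S_P$ be the set of ports met by $D\cap P$. A vertex of $P$ in no port of $H$ has no neighbour in $D\setminus P$. Hence $|D\cap P|\ge f_P(H,S_P)$.

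Conversely, take the union of sets attaining the values $f_P(H,S_P)$. It meets, and therefore dominates, every port in $H$. It dominates all other vertices by definition. ∎

**Lemma 6.** All tables, together with sets attaining their entries, can be computed in time $O(n^5)$.

*Proof.* We handle a piece $P$ with $p$ vertices in time $O(p^5)$.

For each node $t$ of $P$, choose an *anchor*: a vertex of $P\cap N_t$ that dominates $P\cap N_t$ and lies in every port at $t$. If $t\in I$ and $P$ contains $t$ or an added twin of $t$, choose that vertex. Otherwise $t$ is a hub, or a junction in $I$ with one port and its home outside $P$. In the latter case, Lemma 3(1), applied to the edges at $t$, shows that $P\cap N_t$ lies in that port. In both cases any vertex of $P\cap N_t$ will do.

If $P$ is a triad, the anchors of $a,b,c$ dominate $P$ and meet all its ports. So it suffices to try all sets of size at most three. A chain without wings is a single core, and sets of size at most one suffice.

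Let $P$ be any other chain, and let $D$ attain a table entry. If $D$ has two non-anchor vertices in a wing $W_{st}$, replace them by the anchors of $s$ and $t$. If it has a non-anchor vertex in a core $U_t$, replace it by the anchor of $t$. By (P1) and (P2), the new set still dominates everything in $P$ that $D$ did, and meets every port that $D$ did. We may therefore assume that $D$ has at most one non-anchor vertex in each wing, and none in any core.

List the wings in order along the path or cycle. Attach each nonempty set $P\cap U_t$ to one wing of $P$ at $t$. This partitions $P$ into *layers* $L_1,\dots,L_\ell$. By (P1) and (P2),
$$N[L_i]\cap P\subseteq L_{i-1}\cup L_i\cup L_{i+1}\qquad(\text{indices modulo }\ell). \tag{4}$$
Each layer contains at most two anchors, so there are $O(|L_i|)$ choices for $D\cap L_i$. If $\ell\le3$, try all combinations.

Otherwise, there are $O(p^3)$ triples of choices on cyclically consecutive layers in total. For each triple, test whether it dominates the required vertices of its middle layer. This takes time $O(p^4)$.

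Now fix one of the $O(p^2)$ choices on $L_1,L_2$ and sweep through the remaining layers by dynamic programming. A state records the choices on the last two layers and the ports met so far, and stores the least cost. At the end, check $L_\ell$, $L_1$ and the ports in $S$. Each sweep has $O(p^3)$ transitions, for a total of $O(p^5)$. ∎

## 4. Proof of Theorem A

**Lemma 7.** Given a maximal independent set $I$, a minimum dominating set can be found in time $O(n^5+8^{|I|}n^2)$.

*Proof.* Compute the decomposition and the tables. We evaluate the minimum in Lemma 5. By the proof of that lemma, we may assume that the set $H_0$ of owned ports in $H$ is admissible. Try each admissible $H_0$.

Process the pieces one at a time, block by block. For each $X\subseteq H_0$, store the least cost of the choices so far for which $X$ is the set of owned ports in $\bigcup S_P$. Each piece offers at most $16$ choices of $S_P\subseteq H$. At the end, require $X=H_0$.

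A block with an unowned port $Q$ is processed twice from the same stored values, once with $Q\notin H$ and once with $Q\in H$. In the second run, one extra bit enforces that some $S_P$ contains $Q$. We then keep the entrywise minimum of the two runs. This is correct because no other block meets $Q$.

The time is $O(2^{|H_0|}n^2)$ for each $H_0$. Apply (2) with $x=2$. ∎

It remains to arrange that $|I|\le k+1$.

**Lemma 8.** Given a dominating set $D$ of a claw-free graph $G$, one can find in time $O(n^3)$:

1. for any given vertex $v$, a dominating set of $G-N[v]$ of size at most $|D\setminus\{v\}|$;
2. a maximal independent set of $G$ of size at most $|D|$.

*Proof.* For part 1, discard $v$ from $D$. Replace each $w\in D\cap N(v)$ by one vertex of $N(w)\setminus N[v]$, or discard $w$ if this set is empty. The set is a clique by (F1), so all vertices outside $N[v]$ remain dominated.

For part 2, choose $v\in D$, apply part 1, recurse on $G-N[v]$, and add $v$. ∎

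*Proof of Theorem A.* Greedily find a maximal independent set $\{v_1,\dots,v_r\}$. If $r>2k$, report $\gamma(G)>k$, by (F3). Put $G_0=G$ and $G_i=G_{i-1}-N[v_i]$. Then $G_r$ is empty, and $\gamma(G_i)\le\gamma(G)$ for all $i$ by Lemma 8(1).

We compute minimum dominating sets of $G_r,G_{r-1},\dots,G_0$ in this order. If one has size greater than $k$, we stop and report $\gamma(G)>k$.

Given a solution for $G_i$ of size at most $k$, Lemma 8(2) yields a maximal independent set of $G_i$ of size at most $k$. Adding $v_i$ gives a maximal independent set of $G_{i-1}$ of size at most $k+1$. Lemma 7 then solves $G_{i-1}$.

The total time is $O(kn^5+8^kkn^2)$, which is $O(8^kn^5)$. ∎

## 5. Proof of Theorem B

Take any maximal independent set $I$. If $|I|>2k$, output a trivial no-instance. Otherwise compute the decomposition and the tables.

### Step 1: reduce to $O(k^3)$ pieces

By Lemma 4, a piece with no vertex of $I$ is a single wing between two junctions, possibly with twins.

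Call a block *light* if it is the block of an unowned hub $Q$ and contains no vertex of $I$. Such a block consists of wings $W_{aQ}$ and twins. For a vertex $v$ of a light block, let its *label* $\lambda(v)$ be the set of owned ports containing it. By (P1), these ports are all at one vertex of $I$. So only $O(k)$ labels occur.

For each label, mark $k+1$ light blocks containing a vertex with that label, or all such blocks if there are fewer. Delete the unmarked light blocks, obtaining $G_1$. We claim that $\gamma(G)\le k$ if and only if $\gamma(G_1)\le k$.

Given a dominating set of $G$, replace each deleted vertex $v$ in it by a surviving vertex with the same label. Every surviving neighbour of $v$ lies in a port of $\lambda(v)$, so it remains dominated.

Conversely, let $D$ dominate $G_1$ with $|D|\le k$, and let $v$ be a deleted vertex. There are $k+1$ marked blocks containing a vertex with label $\lambda(v)$, and one of them is disjoint from $D$. That vertex is dominated from another block, so $D$ meets a port of $\lambda(v)$. Hence $D$ dominates $v$. This proves the claim.

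There are $O(k)$ owned hubs, $O(k)$ blocks meeting $I$, and $O(k^2)$ marked blocks. So $O(k^2)$ junctions survive. Every wing has a node in $I$, so $O(k^3)$ wings between junctions survive. At most $2k$ pieces meet $I$. Thus $G_1$ has $O(k^3)$ pieces.

### Step 2: shrink each piece to constant size

A *gadget* is a graph with a list of at most four nonempty cliques. Each piece is a gadget, with its nonempty intersections with ports as the list. Tables are defined for gadgets exactly as for pieces, and (3) still holds.

The *type* of a gadget $P$ consists of:

- the length of its list;
- the normalised table $f_P-\gamma(P)$;
- the set of isomorphism classes of its induced subgraphs on at most four vertices, where each vertex carries the indices of the listed cliques containing it.

By (3), there are finitely many types. Given the tables, the types of all pieces can be computed in time $O(n^4)$.

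Fix an enumeration of all gadgets in order of size. For each piece $P$ of $G_1$, run through this enumeration, computing types by brute force. Stop at the first gadget $P'$ that has the type of $P$ and satisfies $\gamma(P')\le\gamma(P)$.

This search takes constant time, and $P'$ has constant size. Indeed, for each of the finitely many types, fix a gadget of that type with the least value of $\gamma$. No search passes the last of these gadgets, and they do not depend on the input.

Let $G'$ be the disjoint union of the gadgets $P'$, with the following edges added: for each port, make the union of the corresponding listed cliques into a clique. This adds no edge inside a gadget. The graph $G'$ has $O(k^3)$ vertices. Lemma 5, applied to $G_1$ and to $G'$, gives
$$\gamma(G')=\gamma(G_1)-\Delta,\qquad\text{where }\Delta=\sum_P\bigl(\gamma(P)-\gamma(P')\bigr)\ge0.$$
Output $(G',k-\Delta)$, or a trivial no-instance if $\Delta>k$.

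Finally, $G'$ is claw-free. In both $G_1$ and $G'$, vertices of different pieces are adjacent exactly when they share a port. By the third component of the type, any four vertices of $G'$ can therefore be copied, piece by piece, to four vertices of $G_1$ inducing the same graph. ∎

## 6. Proof of Theorem C

Suppose $G$ has a connected dominating set of size at most $k$. Order it so that each vertex after the first has an earlier neighbour. The first vertex dominates at most two vertices of any independent set. By (F1), each later vertex dominates at most one more. So we take any maximal independent set $I$, reject if $|I|>k+1$, and otherwise compute the decomposition.

Use the layers from Lemma 6, treating a triad or a chain without wings as one layer.

**Few vertices per layer.** Let $D$ be a minimum connected dominating set, and let $C$ be a set meeting $D$. If a connected set $T$ dominates $N[C]$, then $(D\setminus C)\cup T$ is again a connected dominating set, because every component of $G[D\setminus C]$ meets $N[C]$. Hence $|D\cap C|\le|T|$. By (P2), we can choose $T$ as follows.

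- For $U_a$, take $a$.
- For $W_{ab}$, take an $a$–$b$ path with at most four vertices.
- For $W_{aQ}$, take $a$ and one vertex of the wing.
- For a triad, take $a,b,c$ and a three-coloured triangle in one of its hubs.

A layer of a chain has at most one wing and meets at most two cores. So $D$ has at most six vertices in every layer.

**An auxiliary graph.** Let $G^*$ have the vertices of $G$ and the ports as its vertices. Keep the edges of $G$ inside pieces, and join each port to its members.

A nonempty set $D\subseteq V(G)$ is a connected dominating set if and only if, for some set $H$ of ports, $Y=D\cup H$ is connected in $G^*$ and dominates $V(G)$ in $G^*$. In one direction, take $H$ to be the ports met by $D$. In the other, connectivity forces every port in $H$ to meet $D$, and ports are cliques.

Try every choice of a root $r\in D$ and of an admissible set $H_0$ as the owned part of $H$. Delete the other owned ports from $G^*$. List the pieces block by block. For each piece and each $i=1,\dots,\ell$ in turn, form a *bag* consisting of

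- $r$, the ports in $H_0$, and the unowned port of the block, if any;
- those of the layers $L_1,L_2,L_{i-1},L_i,L_{i+1}$ whose indices lie between $1$ and $\ell$.

Each vertex of $G^*$ occurs in consecutive bags. By (4), the closed $G^*$-neighbourhood of each vertex of $G$ lies in some bag. With at most six vertices per layer, there are $n^{O(1)}$ choices for the intersection of $Y$ with a bag, each of size $|H_0|+O(1)$. A sweep through the bags can therefore enforce domination and $|D|\le k$ with polynomially many states.

**Connectivity.** Following [2], we count spanning trees. Work in the exterior algebra over $\mathbb Z$ with two generators $\xi_v,\eta_v$ for each vertex $v$ of $G^*$. Products of two generators commute with everything. In
$$\xi_r\eta_r\prod_{uv\in E(G^*[Y])}\bigl(1+(\xi_u-\xi_v)(\eta_u-\eta_v)\bigr),$$
the coefficient of $\prod_{v\in Y}\xi_v\eta_v$ is the number of spanning trees of $G^*[Y]$. Indeed, a set of $|Y|-1$ edges contributes $(\det M)^2$, where $M$ is its oriented incidence matrix with $r$ omitted. This is $1$ for a spanning tree and $0$ otherwise.

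For each state of the sweep, store the sum of the partial products over all partial choices of $Y$ leading to that state. Multiply by the factor of an edge of $G^*[Y]$ in the first bag containing both its ends. When $v\in Y$ leaves the bags, keep only the monomials containing $\xi_v\eta_v$ and remove that factor. This is valid because no later factor involves $v$.

At the end we obtain the total number of spanning trees over all choices of $Y$ satisfying the domination and size conditions. This number is positive exactly when one such $Y$ is connected.

Each stored element has at most $4^{|H_0|+O(1)}$ coefficients, each with polynomially many bits. Each factor has a bounded number of terms. By (2) with $x=4$, the total time is $24^{k+1}n^{O(1)}$. ∎
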